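# Recovering the early response of a black hole from its modes and branch cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the retarded Green's function for one multipole of a scalar, electromagnetic or gravitational perturbation of a Schwarzschild black hole. For a source and an observer at tortoise radii $y$ and $x$, the signal begins at $t=|x-y|$, but its expansion in quasinormal modes and a branch-cut integral is known to fail before $t=|x|+|y|$. We show that the modes and the cut nevertheless supply the entire signal. 1) We bound the Green's function uniformly at large complex frequencies, and prove that the ordinary expansion is exact for $t>|x|+|y|$. 2) We multiply every contribution by one explicit weight, which depends only on the frequency and a parameter $N$. The weighted expansion converges at all times. It reproduces the Green's function throughout the future of the source, prompt response included, with an error of at most a power of $N$ times $e^{-N}$. 3) Only damping rates of order $N$ are needed for this accuracy. The estimates are uniform up to the horizon and null infinity, and no large-radius approximation is made.

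## I. The early response of a perturbed black hole

Our subject is the first part of the signal that reaches an observer when a black hole is disturbed. Since the work of Leaver [1], the response has been divided into a sum over quasinormal modes, an integral along a branch cut, and an integral over arcs at infinite frequency. The arcs have always been the least understood of the three.

Andersson [2] examined them for a source and an observer far from the hole. He gave evidence that the modes and the cut describe the evolution completely after $t=x+y$, and suggested that the mode sum converges at that instant too. Between the arrival of the first signal and this time he found that all three contributions diverge, and he left that interval for future work.

Much has been learnt since. Two times are involved, the light-cone time and the "bounce" time,

$$t_c=|x-y|,\qquad t_b=|x|+|y| .$$

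Casals and Ottewill [3] identified $t_b$ as the threshold of convergence, building on the asymptotics of highly damped modes [4–6]. Arnaudo and Withers [7] traced it to singularities at complex time. Further numerical support is given in [8], and the Kerr thresholds are discussed in [9]. These studies rest on formal asymptotics and computation. A completeness theorem exists for the Pöschl–Teller potential [10], but we know of no proof for Schwarzschild that the arcs vanish.

For $t_c<t<t_b$ the best available descriptions abandon the quasinormal modes. They split the Green's function into two parts and close their contours in opposite half-planes [11–13]. This brings in Matsubara poles or additional cuts, which the full Green's function does not have.

Two questions remain. Can one prove that the modes and the cut give the exact field after $t_b$? And is anything else really needed before $t_b$? We answer yes to the first and no to the second. Our main result is that, for every $t>t_c$,

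$$G=\lim_{N\to\infty}\left[\text{modes}+\text{cut, each frequency weighted by }\frac{\gamma(4iM\omega,N)}{\Gamma(4iM\omega)}\right],$$

where $\gamma$ is the lower incomplete gamma function. The precise statements, with exponentially small errors, are (36)–(39).

The weight extends Borel's classical summation method [14] to complex exponents. Regulators have been used before for mode sums that diverge like a power, in models with discontinuous potentials [15]. It was also noticed in [11] that the early and late Pöschl–Teller sums are, at large radii, continuations of one function. Here the divergence is exponential, there is a cut, and no closed form is available.

## II. The problem and its Green's function

### A. Test fields in the Schwarzschild geometry

We use geometrized units with $2M=1$. Each multipole obeys

$$(\partial_t^2-\partial_x^2+V)\Psi=0,\qquad x=r+\ln(r-1). \tag{1}$$

For scalar, electromagnetic and axial gravitational perturbations ($s=0,1,2$ and $\ell\ge s$),

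$$V=\Big(1-\frac1r\Big)\Big[\frac{\ell(\ell+1)}{r^2}+\frac{1-s^2}{r^3}\Big]. \tag{2}$$

Polar gravitational perturbations have the Zerilli potential

$$V=\Big(1-\frac1r\Big)\frac{8\Lambda^2(\Lambda+1)r^3+12\Lambda^2r^2+18\Lambda r+9}{r^3(2\Lambda r+3)^2},$$

with $\Lambda=(\ell-1)(\ell+2)/2$ and $\ell\ge2$. We give this potential the label $s=0$. In every case $V$ is real and rational in $r$, has poles only in $(-\infty,0]$, vanishes at $r=1$ and is positive for $r>1$. Moreover,

$$V=\frac{\ell(\ell+1)}{r^2}+O(r^{-3})\quad(r\to\infty),\qquad V=\frac{s^2-1}{r^4}+O(r^{-3})\quad(r\to0). \tag{3}$$

Only these properties will be used. Constants denoted $C$ depend on $V$ alone unless we indicate otherwise.

We need $V$ at complex $x$. With $p=\ln(r-1)$ we have $x=1+p+e^p$. This is the classical conformal map of $|{\rm Im}\,p|<\pi$ onto the plane slit along the half-lines ${\rm Re}\,x\le0$, ${\rm Im}\,x=\pm\pi$. Hence $V$ is holomorphic in the slit plane, and the tips $x=\pm i\pi$ correspond to $r=0$.

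When $x\to\infty$ there are two possibilities. Either $r\to1$, which happens only between the slits and makes $V$ exponentially small, or $r=x+O(\ln|x|)$. Thus

$$Q\equiv V-\frac{\ell(\ell+1)}{x^2}=O\Big(\frac{\ln|x|}{|x|^3}\Big)\quad\text{as }x\to\infty\text{ with }{\rm Re}\,x\ge0\text{ or }{\rm Im}\,x>\pi. \tag{4}$$

Also, $|V|\le C/(1+|x|^2)$ in the strip $|{\rm Im}\,x|\le5/2$. So there is a constant $A\ge1$ such that

$$\int|V|\,|dx|\le A\quad\text{along every straight segment in this strip.} \tag{5}$$

### B. Using complex times

The retarded solution of $(\partial_t^2-\partial_x^2+V)G=\delta(t)\delta(x-y)$ is

$$G(x,y,t)=\tfrac12\,\Theta(t-t_c)\,R(x,y,t), \tag{6}$$

where $R$ is the Riemann function [16]. In the null coordinates $\xi=(t-x+y)/2$ and $\eta=(t+x-y)/2$, it solves $\partial_\xi\partial_\eta R=-V(y+\eta-\xi)R$ with $R=1$ on $\xi\eta=0$. Iteration gives $R=\sum_jR_j(1,1)$, where $R_0=1$ and

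$$R_{j+1}(\alpha,\beta)=-\xi\eta\int_0^\alpha\!\!\int_0^\beta V(y+\beta'\eta-\alpha'\xi)\,R_j(\alpha',\beta')\,d\beta'\,d\alpha'. \tag{7}$$

Keep $x$ and $y$ real, and let $|{\rm Im}\,t|\le5$. The argument of $V$ has imaginary part $(\beta'-\alpha')\,{\rm Im}\,t/2$, so it stays in the strip of (5). Applying (5) to the $\beta'$ integral gives $|R_j|\le(A|\xi|\alpha)^j/j!$ by induction. The same holds with $|\eta|\beta$ in place of $|\xi|\alpha$. Therefore $R$ is holomorphic in $t$, and

$$|R(x,y,t)|\le e^{A|t-t_c|/2},\qquad|{\rm Im}\,t|\le5. \tag{8}$$

Reversing $t$ sends $(\xi,\eta)$ to $(-\eta,-\xi)$, which only interchanges $\alpha$ and $\beta$ in (7). So $R$ is even in $t$.

The early and late signals are thus parts of a single analytic function. This is consistent with the singularities found in [7], which lie at ${\rm Im}\,t=\pm2\pi$.

### C. Using complex frequencies

It is convenient to put $k=i\omega=k_1+ik_2$. The time dependence is then $e^{-kt}$, the modes have $k_1>0$, and the cut is the positive real axis. For $c>A/2$ and $t>t_c$, the standard representation [1,2] is

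$$G=\frac1{2\pi i}\lim_{\rho\to\infty}\int_{-c-i\rho}^{-c+i\rho}\hat G\,e^{-kt}dk,\qquad\hat G=-\frac{u^{\rm in}(x_<)\,u^{\rm up}(x_>)}{W[u^{\rm in},u^{\rm up}]}. \tag{9}$$

Here $x_<$ and $x_>$ are the smaller and larger of $x$ and $y$, and $W[u,v]=uv'-u'v$. The two functions solve $u''=(k^2+V)u$. Since $\hat G(\bar k)=\overline{\hat G(k)}$, it is enough to study $k_2\ge0$.

The ingoing solution is $e^{-kx}$ times a Frobenius series in $r-1$ with leading term 1. It is meromorphic in $k$, with poles at most where $2k$ is a positive integer. The outgoing solution is $u^{\rm up}=e^{kx}m$, where

$$m(x)=1+\int_x^{x+i\infty}\frac{e^{2k(x'-x)}-1}{2k}\,V(x')\,m(x')\,dx'. \tag{10}$$

By (4), this can be solved by iteration for $k_2\ge0$, $k\ne0$, when ${\rm Re}\,x>0$ or ${\rm Im}\,x>\pi$. One has $m\to1$ and $m'\to0$ up the ray. For $k_1<0$ and real $x>0$ the ray can be turned onto the real axis, so (10) continues the usual solution (cf. [17]).

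For ${\rm Im}\,x>\pi$ the ray can be tilted into any upward direction. This continues $u^{\rm up}$ to $-\pi/2<\arg k<3\pi/2$. In particular, poles of $\hat G$ cannot accumulate at a nonzero point of the cut.

The Wronskian has no zeros with $k_1<0$, because $-\partial_x^2+V$ is self-adjoint and nonnegative. It has none with $k_1=0$, $k\ne0$, because the conserved flux ${\rm Im}(\bar uu')$ then has opposite signs for the two solutions.

## III. Low frequencies

Our contours will pass through the branch point, so we must check that $\hat G$ is well behaved there. Results of this kind are known [18], and we give a short derivation of what we need.

For the potential $\ell(\ell+1)/x^2$, take the Riccati–Hankel and Riccati–Bessel solutions

$$h=e^{kx}\sum_{j=0}^\ell c_jk^{\ell-j}x^{-j},\qquad\phi=x^{\ell+1}\Phi(kx).$$

Here $c_0=1$, $c_\ell\ne0$, $\Phi$ is entire and $W[h,\phi]=1$. One has $|\Phi(p)|\le Ce^{|{\rm Re}\,p|}(1+|p|)^{-\ell-1}$.

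Consider the vertical ray that rises from a real point $X\ge1$, with $k_2\ge0$ and $k_1X\le1$. On it ${\rm Re}\,kx\le1$, and the function

$$\mu(x)=|e^{kx}|\,(|k|+1/|x|)^\ell$$

does not increase. We also have $|h|\le C\mu$ and $|\phi|\le C|x|/\mu$. In the equation

$$v(x)=h(x)+\int_x^{X+i\infty}[h(x)\phi(x')-\phi(x)h(x')]\,Q(x')\,v(x')\,dx', \tag{11}$$

the bracket is therefore bounded by $C|x'|\mu(x)/\mu(x')$. By (4), $|xQ|$ is integrable along the ray, uniformly in $X$. Iteration gives a solution with $|v|\le C\mu$, and $v-h=o(\mu)$ up the ray. For $k\ne0$ this identifies $v$ as $k^\ell u^{\rm up}$.

Take $X=1$. Dominated convergence shows that $v$ is continuous in $k$ down to $k=0$, and the differential equation extends this to bounded real intervals of $x$. The limit is the static solution that behaves as $c_\ell r^{-\ell}$ at the regular singular point $r=\infty$. If it were proportional to the static $u^{\rm in}$, integration by parts would give $\int(u'^2+Vu^2)\,dx=0$, which is impossible. Hence $W[u^{\rm in},v]\ne0$ at $k=0$.

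It follows that $\hat G$ has no poles near the origin, and is continuous there in each closed half-plane $\pm k_2\ge0$.

We also obtain a uniform bound. The length $t_b-t_c$ of the early interval is twice the distance from $0$ to $[x_<,x_>]$. If it is at most $\Delta$, then $x_<\le\Delta/2$ and $x_>\ge-\Delta/2$. For bounded imaginary $k$, the Frobenius series bounds $u^{\rm in}(x_<)$. The factor $v(x_>)$ is bounded by $C\mu$ if $x_>\ge1$, and by continuity otherwise. So, for any $B$,

$$|\hat G|\le C_{B,\Delta}\qquad\text{if }k_1=0,\quad|k_2|\le B,\quad t_b-t_c\le\Delta. \tag{12}$$

## IV. High frequencies

We follow Motl and Neitzke [4] in using Bessel functions near $r=0$ together with the monodromy around the horizon. To control the arcs we need, in addition, error bounds that are uniform in the direction of $k$. Throughout this section $|k|$ is large and $0\le\arg k\le3\pi/4$. We put

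$$q=e^{2\pi ik},\qquad\sigma=2i\cos(\pi s/2),$$

so that $|q|\le1$.

### A. A comparison estimate

Represent a solution by the vector $Y[u]=\frac12(u+u'/k,\;u-u'/k)^T$. The free waves $e^{kx}$ and $e^{-kx}$ then point along the unit vectors $e_1$ and $e_2$, and

$$Y'=k\begin{pmatrix}1&0\\0&-1\end{pmatrix}Y+\frac V{2k}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}Y. \tag{13}$$

Along any path, $d\ln\|Y\|\le|{\rm Re}(k\,dx)|+|V\,dx|/|k|$. Let $T_V$ and $T_U$ be the transfer matrices along the path for two potentials $V$ and $U$. Variation of constants gives

$$\|T_V-T_U\|\le\Big(\int\frac{|V-U|}{|k|}|dx|\Big)\exp\Big(\int|{\rm Re}(k\,dx)|+\int\frac{|V|+|U|}{|k|}|dx|\Big). \tag{14}$$

### B. Passing the singularity

Put $z=x-i\pi$. Near $r=0$ we have $z=r+\ln(1-r)=-\frac12r^2[1+O(r)]$, so $r$ is holomorphic in $z^{1/2}$. From (3),

$$V=U+O(|z|^{-3/2}),\qquad U=\frac{s^2-1}{4z^2}. \tag{15}$$

We use two paths.

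1. The first comes down from $x=+i\infty$ along $\arg z=\pi/2$. It follows the circle $|z|=1/|k|$ to $\arg z=-\pi/2$, and then descends to $x=0$.
2. The second rises from $x=0$ along $\arg z=-\pi/2$. It follows the same circle to $\arg z=-3\pi/2$, and then rises to $x=2\pi i$.

The circular part of the second path crosses the interval $0<r<1$. Its two straight parts have complex conjugate images in the $r$ plane. It is therefore a closed loop in $r$, which goes once around the horizon and avoids $(-\infty,0]$.

On both paths (15) holds throughout, and $|V|+|U|\le C|z|^{-2}$. The first factor in (14) is thus $O(|k|^{-1/2})$, and the last integral is $O(1)$. The remaining integral is at most $\pi$ plus $k_2$ times the vertical length of the path.

The equation with potential $U$ has the solutions

$$f_j(z)=f(e^{i\pi j}kz),\qquad f(p)=(2p/\pi)^{1/2}K_{s/2}(p).$$

We use two standard facts [19]. First, $f$ and $-f'$ both equal $e^{-p}[1+O(1/p)]$ for large $p$ with $|\arg p|\le5\pi/4$. Second, $K_\nu(pe^{i\pi})+K_\nu(pe^{-i\pi})=2\cos(\pi\nu)K_\nu(p)$, which means that

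$$f_{j+1}-f_{j-1}=\sigma f_j. \tag{16}$$

For our range of $k$, the first fact applies to $f_{-1}$ on $\arg z=\pi/2$. It applies to $f_0$ and $f_1$ on $\arg z=-\pi/2$, and to $f_1$ and $f_2$ on $\arg z=-3\pi/2$. In each case $f_j\sim e^{kz}$ for odd $j$ and $f_j\sim e^{-kz}$ for even $j$.

*The outgoing solution.* The model solution asymptotic to $e^{kx}$ at $+i\infty$ is $e^{i\pi k}f_{-1}=e^{i\pi k}(f_1-\sigma f_0)$. At $x=0$ its vector is $(1,-\sigma q)^T+O(1/k)$.

Start the first path at $x=iH$. There the true and the model vectors both equal $e^{ikH}[e_1+o(1)]$ as $H\to\infty$. Their size $e^{-k_2H}$ cancels the factor $e^{k_2H}$ in (14). Letting $H\to\infty$, we find at $x=0$

$$Y^{\rm up}=\begin{pmatrix}1\\-\sigma q\end{pmatrix}+O(|k|^{-1/2}). \tag{17}$$

*The ingoing solution.* At the start of the second path, $e^{i\pi k}f_1$ and $e^{-i\pi k}f_0$ have vectors $e_1+O(1/k)$ and $e_2+O(1/k)$. Since $f_0=f_2-\sigma f_1$, their final vectors are $qe_1$ and $q^{-1}e_2-\sigma e_1$, with errors $O(1/|kq|)$. The exponential in (14) is $O(1/|q|)$. The true transfer matrix $T$ therefore satisfies

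$$qT=\begin{pmatrix}q^2&-\sigma q\\0&1\end{pmatrix}+O(|k|^{-1/2}). \tag{18}$$

Now $T$ is the monodromy around the horizon. When $2k$ is not an integer, its eigenvalues are exactly $q^{-1}$, belonging to $u^{\rm in}$, and $q$. So $T-q$ maps every vector to a multiple of the ingoing one. As normalisation drops out of (9), we may take at $x=0$

$$Y^{\rm in}=q(T-q)e_2=\begin{pmatrix}-\sigma q\\1-q^2\end{pmatrix}+O(|k|^{-1/2}). \tag{19}$$

This vector is holomorphic in $k$. By continuation, (9) holds with this choice wherever the Wronskian is nonzero.

### C. A bound on the Green's function

The Wronskian is $2kD$, where $D=\det(Y^{\rm up},Y^{\rm in})$. From (17) and (19),

$$D=1+(1+2\cos\pi s)\,q^2+O(|k|^{-1/2}). \tag{20}$$

To leave $x=0$, we apply (14) along the real axis with $U=0$. If $Y=(a,b)^T$ is bounded at $x=0$, then

$$u(x)=ae^{kx}+be^{-kx}+O\big(e^{|k_1x|}/|k|\big). \tag{21}$$

This is uniform for all real $x$, since $V$ is integrable.

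Fix $B\ge\max(1,c)$ so large that these estimates hold for $|k|\ge B$, with the error in (20) below $1/4$. Define

$$\rho_n=\frac n2+\frac18,$$

and from now on consider only integers $n$ with $\rho_n>B$. For $k_2\ge B$ we have $|q^2|\le e^{-4\pi}$. For $k_1=\rho_n$, the number $q^2$ is purely imaginary. In both cases $|D|\ge1/2$. Hence, for all real $x$ and $y$,

$$|\hat G|\le\frac C{|k|}\,e^{|k_1|t_b}\qquad\text{if }k_1=\rho_n,\ \text{ or if }|k_2|\ge B\text{ and }k_1\ge-c. \tag{22}$$

## V. Modes and branch cut at late times

### A. Closing the contour

We now know that all poles lie in the half-strip $k_1>0$, $|k_2|<B$, and that only finitely many have $k_1<\rho_n$. For an entire function $w$, define

$$S_n[w]=-\sum_{k_1<\rho_n}{\rm Res}\big(\hat G\,w\,e^{-kt}\big)+\frac1{2\pi i}\int_0^{\rho_n}(\hat G_+-\hat G_-)\,w\,e^{-kt}dk. \tag{23}$$

The sum runs over the poles off the cut, and $\hat G_\pm$ are the values just above and below it. If $\hat G_\pm$ has a pole on the cut, its path is indented slightly into its own half-plane. For $w=1$, (23) is Leaver's expansion truncated at the damping rate $\rho_n$.

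By the residue theorem,

$$S_n[w]=\frac1{2\pi i}\oint\hat G\,w\,e^{-kt}dk, \tag{24}$$

taken clockwise around the rectangle $0\le k_1\le\rho_n$, $|k_2|\le B$.

Put $w=1$, fix $x$, $y$ and $t>t_b$, and enlarge the rectangle to $-c\le k_1\le\rho_n$, $|k_2|\le\rho_n$. No pole is crossed. By (22), the horizontal sides contribute $O(1/\rho_n)$ and the right side $O(e^{-\rho_n(t-t_b)})$. The left side tends to $G$ by (9). Thus $S_n[1]\to G$.

Returning to the narrow rectangle, we get

$$\tfrac12R(x,y,t)=\frac1{2\pi i}\int_{\cal H}\hat G\,e^{-kt}dk, \tag{25}$$

where $\cal H$ is the clockwise boundary of the whole half-strip. Both sides are holomorphic in $t$. So (25) holds for ${\rm Re}\,t>t_b$, $|{\rm Im}\,t|\le5$.

Subtracting (24) from (25) and using (22) gives our first result. **For all $x,y$ and all $t>t_b$, the modes and the cut give the exact Green's function, with**

$$\big|G-S_n[1]\big|\le\frac C{\rho_n}\Big(1+\frac1{t-t_b}\Big)e^{-\rho_n(t-t_b)}. \tag{26}$$

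If $x,y>0$, convergence persists at $t=t_b$. Indeed, for $k_1,k_2\ge0$ on the enlarged rectangle, (19) and (21) give

$$|\hat Ge^{-kt_b}|\le\frac C{|k|}\big(e^{-2\pi k_2}+e^{-2k_1x_<}+|k|^{-1/2}\big).$$

The three unwanted sides then contribute $O(\rho_n^{-1/2})$ for fixed $x$ and $y$.

### B. The highly damped modes

In this subsection $s\ne1$, so that the leading part of (20) is $1+3q^2$. Its modulus is at least 2 on the cut, and so (22) also holds there for large $k$. It is periodic, has simple zeros, and is bounded away from zero outside small discs around them. By Rouché's theorem, the large zeros of $D$ in $k_2\ge0$ are simple and lie at

$$k^{(n)}=\frac n2+\frac14+\frac{i\ln3}{4\pi}+O(n^{-1/2}). \tag{27}$$

This is the known spectrum [4,5], now with a proven remainder.

At these points Cauchy's estimate gives $D'=-4\pi i+O(n^{-1/2})$. Comparing (17) with (19) gives $u^{\rm in}=[\lambda_n+O(n^{-1/2})]\,u^{\rm up}$, where $\lambda_n=2(-1)^n\cos(\pi s/2)/\sqrt3$. For fixed $x$ and $y$, the mode therefore contributes

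$$\frac{i\lambda_n}{8\pi k^{(n)}}\,d_n(x)\,d_n(y)\,e^{k^{(n)}(t_b-t)}\,[1+O(n^{-1/2})], \tag{28}$$

where $d_n(x)$ is $1$, $1+\lambda_n$ or $\lambda_n$ for $x>0$, $x=0$ or $x<0$. The $1/n$ behaviour agrees with [3,6].

For $t>t_b$, the mode sum and the cut integral thus converge separately and absolutely at high frequency. For $t=t_b$ and $x,y>0$, the terms (28) form an alternating harmonic series plus $O(n^{-3/2})$. The mode sum then converges, as Andersson anticipated. For $t<t_b$ its terms are unbounded.

Could the cut cancel this divergence? Let $x,y>0$ and $\delta=t_b-t>0$. The difference $S_{n+1}[1]-S_n[1]$ is an integral around $\rho_n\le k_1\le\rho_{n+1}$, $|k_2|\le B$. On the upper half of this contour,

$$\hat Ge^{-kt}=\frac{e^{k\delta}}n\Big[\frac{\sigma q}{1+3q^2}+O(n^{-1/2})\Big].$$

Shifting $k$ by $n/2$ gives

$$S_{n+1}[1]-S_n[1]=\frac{(-1)^n}n\,e^{n\delta/2}\big[g(\delta)+O(n^{-1/2})\big].$$

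The entire function $g$ consists of two nonzero exponentials with non-real conjugate exponents, plus an integral over real exponents. For imaginary $\delta$ the pair is unbounded and the integral is bounded, so $g\not\equiv0$. Hence $S_n[1]$ diverges for all $t<t_b$, except possibly at isolated values. To reach earlier times we must sum differently.

## VI. Modes and branch cut at all times

### A. A weighted expansion

For $N\ge2$, let

$$w_N(k)=\frac{\gamma(2k,N)}{\Gamma(2k)}=e^{-N}\sum_{j=0}^\infty\frac{N^{2k+j}}{\Gamma(2k+j+1)}. \tag{29}$$

This function is entire in $k$, and tends to 1 at each fixed $k$ as $N\to\infty$.

Let ${\cal C}_L$ be the contour that comes from infinity along $\arg\zeta=-3\pi/4$, follows $|\zeta|=L$ anticlockwise, and returns along $\arg\zeta=3\pi/4$. Insert Hankel's integral for $1/\Gamma$ in (29) and sum the geometric series. For $L>1$ this gives

$$w_N(k)=\frac1{2\pi i}\int_{{\cal C}_L}\frac{e^{N(\zeta-1)}}{\zeta-1}\,\zeta^{-2k}\,d\zeta. \tag{30}$$

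For $L\ge2$ we have $|\zeta-1|\ge L/2$ on the contour. Estimating the arc and the rays directly, we find

$$|w_N(k)|\le C\,e^{N(L-1)}L^{-2k_1}\qquad(k_1\ge0,\ |k_2|\le B), \tag{31}$$

with $C$ independent of $N$ and $L$.

Given any real $x$, $y$ and $t$, choose $L\ge2$ with $t+2\ln L\ge t_b+1$. By (22) and (31), the integrand of (24) with $w=w_N$ decays like $e^{-k_1}$. So the weighted expansion converges at every time:

$$G_N\equiv\lim_{n\to\infty}S_n[w_N]=\frac1{2\pi i}\int_{\cal H}\hat G\,w_N\,e^{-kt}dk. \tag{32}$$

For $s\ne1$, Sec. V B shows that its mode sum and cut integral also converge separately.

### B. Removing the weight

The factor $\zeta^{-2k}$ in (30) shifts $t$ to $t+2\ln\zeta$. On ${\cal C}_L$ this has real part at least $t_b+1$, and imaginary part at most $3\pi/2<5$ in modulus. Insert (30) in (32). The double integral converges absolutely, and (25) gives

$$G_N=\frac1{4\pi i}\int_{{\cal C}_L}\frac{e^{N(\zeta-1)}}{\zeta-1}\,R(x,y,t+2\ln\zeta)\,d\zeta. \tag{33}$$

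So far only late times enter the right-hand side. But Sec. II B shows that $R$ is holomorphic in the whole strip. We may therefore shrink the radius of the contour from $L$ to $1/N$. The only singularity crossed is the pole at $\zeta=1$, and we obtain the exact identity

$$G_N-\tfrac12R(x,y,t)=\frac{e^{-N}}{4\pi i}\int_{{\cal C}_{1/N}}\frac{e^{N\zeta}}{\zeta-1}\,R(x,y,t+2\ln\zeta)\,d\zeta. \tag{34}$$

On the new contour, $|\zeta-1|\ge1/2$ and $\int|e^{N\zeta}d\zeta|\le C/N$.

It remains to bound $R$ at $\tau=t+2\ln\zeta$. Suppose that $t_b-t_c\le\Delta$ and $|{\rm Im}\,\tau|\le5$, and write $a_+=\max(a,0)$.

- If ${\rm Re}\,\tau\ge t_b+1$, then (12), (22) and (25) give $|R|\le C_\Delta$.
- If ${\rm Re}\,\tau\le t_b+1$, then $|\tau-t_c|\le(t_c-{\rm Re}\,\tau)_++\Delta+6$, and we use (8).

In either case,

$$|R(x,y,\tau)|\le C_\Delta\exp\big[\tfrac12A\,(t_c-{\rm Re}\,\tau)_+\big]. \tag{35}$$

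For $t\ge t_c$ and $|\zeta|\ge1/N$, the right-hand side is at most $C_\Delta N^A$.

This proves our main result. **For every $t>t_c$, and all $x,y$ with $t_b-t_c\le\Delta$,**

$$\boxed{\;|G-G_N|\le C_\Delta\,N^{A-1}e^{-N}.\;} \tag{36}$$

Since $t_b-t_c\le2|y|$, a single constant serves for the entire future of a given source. In particular, the bound does not deteriorate towards the light cone, the horizon, null infinity or late times.

If $x$ and $y$ are both bounded, we can do better. Then (35) bounds $R$ for ${\rm Re}\,\tau\ge0$, and evenness bounds it in the whole strip. So (34) gives

$$\big|\tfrac12R-G_N\big|\le C_X\,\frac{e^{-N}}N\qquad\text{for all real }t\text{ and }|x|,|y|\le X. \tag{37}$$

The step function in (6) is thus the only ingredient that the modes and the cut do not supply.

### C. A finite number of modes

How much of the spectrum is needed? The difference $G_N-S_n[w_N]$ is an integral over the segment $k_1=\rho_n$, $|k_2|\le B$, and the part of $\cal H$ to its right. In (31), choose

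$$L=\exp\big[1+\tfrac12(t_b-t)_+\big].$$

By (22), the integrand is at most $C|k|^{-1}e^{N(L-1)}e^{-2k_1}$. The difference is therefore at most $Ce^{N(L-1)-n}$, which is at most $Ce^{-N}$ when $n\ge LN$.

**Under the conditions of (36), the finite expansion (23) satisfies**

$$\big|G-S_n[w_N]\big|\le C_\Delta\,N^{A-1}e^{-N}\qquad\text{whenever }n\ge N\,e^{1+(t_b-t)_+/2}. \tag{38}$$

For $s\ne1$ this expansion contains $n+O(1)$ pairs of modes. The choice $N=ne^{-1-\Delta/2}$ works for all $t>t_c$ at once. The error then decreases geometrically with $n$, even at times when the unweighted terms grow geometrically.

Estimates (36) and (38) also hold for the first time derivative. In (34) we apply Cauchy's estimate to (35), using the margin between $3\pi/2$ and 5. In the truncation error, the extra factor $k$ cancels the $|k|^{-1}$ above.

### D. Evolving initial data

Let $\Psi_0=\Psi(\cdot,0)$ and $\Psi_1=\partial_t\Psi(\cdot,0)$ be continuous and supported in $|y|\le X$. The solution is $\Psi=\partial_t\int G\Psi_0\,dy+\int G\Psi_1\,dy$. Use (6), the fact that $R=1$ on the light cone, and (38) with $\Delta=2X$. For $n\ge Ne^{1+X}$ we get

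$$\Psi(x,t)=\frac{\Psi_0(x-t)+\Psi_0(x+t)}2+\int_{x-t}^{x+t}\big(\Psi_0\,\partial_tS_n[w_N]+\Psi_1\,S_n[w_N]\big)\,dy+E, \tag{39}$$

where, for all $x$ and all $t>0$,

$$|E|\le C_X\,N^{A-1}e^{-N}\int\big(|\Psi_0|+|\Psi_1|\big)\,dy .$$

The first term in (39) is the freely propagating pulse. Everything else comes from the modes and the cut. That includes the wake behind the pulse and the reflection that precedes the ringing, the two features left undescribed in [2].

The limits of integration are fixed by causality alone. The further restriction $|y|<t-|x|$ used in dynamic mode excitation [2,8] is not required. Once the light cone covers the support of the data, the mode amplitudes in (39) are constant.

## VII. Limitations and extensions

### A. The cost of early times

The sufficient number of overtones in (38) grows like $\exp[(t_b-t)/4M]$ in ordinary units. This factor is modest for a source near the light ring, where it stays below 2.3. For a distant source it is very large, and the sum involves severe cancellations. In that regime the split contours of [11,13] should remain the practical method.

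We have treated each multipole separately, and have not tracked how the constants depend on $\ell$. Also, the limit $N\to\infty$ has been established for the modes and the cut together. We do not claim that each has a limit of its own before $t_b$.

### B. Sum rules

The characteristic problem of Sec. II B gives $R=1$ and $\partial_tR=-\frac12\int_{x_<}^{x_>}V\,dx$ at $t=t_c$. By continuity, (36) and its derivative imply

$$\lim_{N\to\infty}G_N(x,y,t_c)=\frac12,\qquad\lim_{N\to\infty}\partial_tG_N(x,y,t_c)=-\frac14\int_{x_<}^{x_>}V\,dx .$$

These identities hold for every pair of radii. They could be used to test computed excitation factors and cut strengths against each other.

### C. Other black holes

The argument of Sec. VI needs two inputs: analyticity of the Riemann function in a strip, and bounds like (12) and (22) that justify the late-time expansion. For a charged black hole the first follows as in Sec. II B, with a different strip. The second would require new paths in Sec. IV B, because of the inner horizon.

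For Kerr, the angular functions depend on the frequency. A single spheroidal multipole then obeys no equation like (1), and our proof does not apply. Whether a similar weight carries the Kerr expansion past the thresholds found in [9] is an open question.
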